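\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal L}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Superposition in groups of Heisenberg type]
{A short proof of the superposition principle for Riesz potentials in groups of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Garofalo and Tyson: in a
group of Heisenberg type, Riesz potentials of suitable order with nonnegative
density are $p$-superharmonic or $p$-subharmonic. Along a horizontal line, the
square of Kaplan's norm is the Euclidean length of a vector-valued quadratic
polynomial. Differentiating the kernel twice along such a line yields two linear
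relations, which pass to the potential and imply all cases of the theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The Newtonian potential of a nonnegative density is superharmonic because its
kernel is superharmonic and the Laplacian is linear. This argument is not
available for the $p$-Laplacian
$\Delta_pf=\operatorname{div}(|\nabla f|^{p-2}\nabla f)$. Nevertheless, Crandall
and Zhang \cite{CZ} found that for $p>2$ positive combinations of fundamental
solutions of $-\Delta_p$ are $p$-superharmonic. Lindqvist and Manfredi \cite{LM}
passed from sums to Riesz potentials, with the following result.

\begin{theorem}\label{T:LM}
Suppose that $n\ge3$, $2<p<\infty$ and $q\ge\frac{p-n}{p-1}$. The convolution of
a nonnegative $\rho\in C_0(\R^n)$ with $|x|^q/q$, or with $\log|x|$ if $q=0$, is
$p$-subharmonic.
\end{theorem}

Here and below $C_0$ stands for continuous functions with compact support.
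Garofalo and Tyson \cite{GT} extended Theorem \ref{T:LM} to groups of Heisenberg
type, and the purpose of this note is to prove their theorem more simply.

We begin with the setting. Let $\G$ be a Carnot group of step two. Its Lie
algebra is an orthogonal sum $V_1\oplus V_2$ of inner product spaces, with
$V_2=[V_1,V_1]$ central and nonzero. In exponential coordinates a point of $\G$
is a pair $g=(z,t)\in V_1\times V_2$, Haar measure is Lebesgue measure, and
\begin{equation}\label{law}
(z,t)(z',t')=\bigl(z+z',\,t+t'+\tfrac12[z,z']\bigr).
\end{equation}
Put $m=\dim V_1$ and $k=\dim V_2$. The dilation
$(z,t)\mapsto(\lambda z,\lambda^2t)$ multiplies volumes by $\lambda^Q$, where
$Q=m+2k\ge4$. For $t\in V_2$, define $J(t):V_1\to V_1$ by
$\langle J(t)z,z'\rangle=\langle[z,z'],t\rangle$.

\begin{definition}[Kaplan \cite{K}]\label{D:Htype}
The group $\G$ is of \emph{Heisenberg type} if $|J(t)z|=|t||z|$ for all
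$z\in V_1$ and $t\in V_2$.
\end{definition}

Each $v\in V_1$ determines the left-invariant vector field
\[
X_vf(g)=\frac{d}{d\tau}\Big|_{\tau=0}f(g\exp\tau v),\qquad \exp\tau v=(\tau v,0).
\]
Fix an orthonormal basis $e_1,\ldots,e_m$ of $V_1$, and write $X_i=X_{e_i}$ and
$Xf=\sum_i(X_if)e_i$. The sub-Laplacian is $\cL=\sum_iX_i^2$, and the horizontal
$p$-Laplacian and $\infty$-Laplacian are
\[
\cL_pf=\sum_iX_i\bigl(|Xf|^{p-2}X_if\bigr),\qquad
\cL_\infty f=\sum_{i,j}(X_iX_jf)\,X_if\,X_jf.
\]
Let $2<p\le\infty$. As in \cite{GT}, a function with continuous horizontal
derivatives up to order two is called \emph{$p$-subharmonic} if $\cL_pf\ge0$,
and \emph{$p$-superharmonic} if $\cL_pf\le0$. For finite $p$, the corresponding
weak inequalities follow on integrating by parts.

Finally, let $N(z,t)=(|z|^4+16|t|^2)^{1/4}$ be Kaplan's norm, and write
$\rho\star f(g)=\int_\G\rho(h)f(h^{-1}g)\,dh$. The Riesz potentials of
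$\rho\in C_0(\G)$ are
\[
R_{Q-\alpha}(\rho)=\rho\star N^{-\alpha}\quad(0\ne\alpha<Q),\qquad
R_Q(\rho)=\rho\star\log N.
\]

\begin{theorem}[Garofalo--Tyson]\label{T:main}
Suppose that $\G$ is of Heisenberg type and that $\rho\in C_0(\G)$ is
nonnegative. Then:
\begin{itemize}
\item[1)] $R_{Q-\alpha}(\rho)$ is $p$-superharmonic for $2<p<Q$ and
$0<\alpha\le\frac{Q-p}{p-1}$;
\item[2)] $R_{Q-\alpha}(\rho)$ is $p$-subharmonic for $Q<p<\infty$ and
$-\alpha\ge\frac{p-Q}{p-1}$, and also for $p=\infty$ and $-\alpha\ge1$;
\item[3)] $R_Q(\rho)$ is $Q$-subharmonic.
\end{itemize}
\end{theorem}

The proof in \cite{GT}, the only one we know of in the literature, computes the
horizontal Hessian of $N$ in four lemmas, expands the $p$-Laplacian of the
potential as a triple integral, and regroups the result into terms of known
sign. We replace all three steps by a single second derivative, formula
\eqref{second} below.

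Two ideas are borrowed. The first is to bound the second derivative of the
kernel in \emph{every} fixed direction, since such a bound survives
superposition. This is how Brustad \cite{B} explains the Euclidean result, by
means of his dominative $p$-Laplacian. The second is to regard $N^2$ as the
length of the vector $(|z|^2,4t)$, a device familiar from the proof of the
triangle inequality for $N$; see Cygan \cite{Cy}.

The relations in Lemma \ref{L:kernel} also have a history. The identity goes
back to Folland \cite{F} and Kaplan \cite{K}. The inequality is implicit in the
computations of \cite{GT}, and for $q=1$ it is the horizontal convexity of $N$,
due to Danielli, Garofalo and Nhieu \cite{DGN}. In the Heisenberg group it can
be read off from the eigenvalues of the horizontal Hessian found by Cutr\`\i\
and Tchou \cite{CT}; see Bardi and Goffi \cite{BG} for some other groups of
Heisenberg type. Our contribution is the short route to the theorem, valid in
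every group of Heisenberg type, which needs neither the Hessian matrix nor its
eigenvalues. None of the results just cited is used in the proof.

\section{Calculus along horizontal lines}\label{S:calc}

From now on $\G$ is of Heisenberg type. Given $q\in\R$, let $u=N^q/q$ if
$q\ne0$ and $u=\log N$ if $q=0$, and put
\[
K=|z|^2N^{q-4},\qquad \kappa=\min\{1,q-1\}.
\]

\begin{lemma}\label{L:kernel}
Away from the identity, and for every unit vector $v\in V_1$,
\[
\cL u=(Q+q-2)K\qquad\text{and}\qquad X_v^2u\ge\kappa K.
\]
\end{lemma}

\begin{proof}
Let $w=(|z|^2,4t)\in\R\oplus V_2$, so that $N^4=|w|^2$, and let $\omega=w/|w|$.
By \eqref{law},
\[
w(g\exp\tau v)=w(g)+2\tau Bv+\tau^2(1,0),\qquad
Bv:=\bigl(\langle z,v\rangle,[z,v]\bigr).
\]
Thus $X_vw=2Bv$ and $X_v(Bv)=(1,0)$. The chain rule gives
$X_vu=N^{q-4}\langle w,Bv\rangle$, and then
\begin{equation}\label{second}
X_v^2u=N^{q-4}\Bigl(|z|^2+2|Bv|^2+(q-4)\langle\omega,Bv\rangle^2\Bigr).
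\end{equation}
The adjoint of the linear map $B$ is $B^*(a,t')=az+J(t')z$. Since $J(t')z$ is
orthogonal to $z$, Definition \ref{D:Htype} says that
\begin{equation}\label{iso}
|B^*\xi|=|z||\xi|\qquad\text{for all }\xi\in\R\oplus V_2.
\end{equation}

By \eqref{iso}, $\sum_i\langle\xi,Be_i\rangle^2=|z|^2$ for every unit vector
$\xi$, and hence $\sum_i|Be_i|^2=(k+1)|z|^2$. Summing \eqref{second} over
$v=e_1,\ldots,e_m$, we get
\[
\cL u=\bigl(m+2(k+1)+q-4\bigr)K=(Q+q-2)K.
\]

Next, since $|Bv|^2\ge\langle\omega,Bv\rangle^2$, the parenthesis in
\eqref{second} is at least $|z|^2+(q-2)\langle\omega,Bv\rangle^2$. This is at
least $\kappa|z|^2$, because $0\le\langle\omega,Bv\rangle^2\le|z|^2$ by
\eqref{iso}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proofmain}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $q=-\alpha$ in cases 1) and 2), and $q=0$, $p=Q$ in case 3). Set
$F=\rho\star u$. The potential in the theorem is a negative multiple of $F$ in
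case 1), and a positive multiple otherwise. So we must show that $\cL_pF\ge0$
when
\[
2<p<\infty,\quad q\ge\frac{p-Q}{p-1},\qquad\text{or}\qquad p=\infty,\quad q\ge1.
\]

We first check that $F$ may be differentiated twice under the integral sign.
Since $p>2$, we have $q>2-Q$. The functions $X_ju$ and $X_iX_ju$ are homogeneous
of degrees $q-1$ and $q-2>-Q$, so they are locally integrable, as is $u$. Their
convolutions with $\rho\in C_0(\G)$ are therefore continuous. Let $f$ be $u$ or
$X_ju$. For $h$ outside the null set $g\exp(\R v)$,
\[
f(h^{-1}g\exp\tau v)-f(h^{-1}g)=\int_0^\tau X_vf(h^{-1}g\exp\sigma v)\,d\sigma.
\]
Integrating against $\rho(h)\,dh$ and using Fubini's theorem, we obtain
$X_v(\rho\star f)=\rho\star X_vf$, as required.

Now put $W=\rho\star K\ge0$. Since $\rho\ge0$, Lemma \ref{L:kernel} gives
\[
\cL F=(Q+q-2)W\qquad\text{and}\qquad X_v^2F\ge\kappa W
\]
at every point and for every constant unit vector $v$. At a point $g$ with
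$XF(g)=0$ we have $\cL_pF(g)=0$, because $p>2$. At any other point, the choice
$v=XF(g)/|XF(g)|$ yields
\[
\cL_\infty F=|XF|^2X_v^2F\ge\kappa|XF|^2W.
\]
This settles $p=\infty$, where $\kappa\ge0$. For finite $p$ it gives
\begin{equation}\label{final}
\cL_pF=|XF|^{p-2}\cL F+(p-2)|XF|^{p-4}\cL_\infty F\ge c\,|XF|^{p-2}W,
\end{equation}
with $c=Q+q-2+(p-2)\kappa$. If $q\ge2$, then $\kappa=1$ and $c>0$. If $q\le2$,
then $c=Q-p+(p-1)q$, which is nonnegative by hypothesis.
\end{proof}

We end with a by-product. Tyson \cite{T} extended Theorem \ref{T:LM} to a
doubly nonlinear operator in $\R^n$, and anticipated a similar result in groups
of Heisenberg type for
\[
\cL_{p,r}f=\sum_iX_i\bigl(f^{r-1}|Xf|^{p-2}X_if\bigr),\qquad r>0.
\]
For power kernels and $2<p<\infty$, this follows from \eqref{final}, whose proof
used no condition on $q$ other than $q>2-Q$. Let $\rho\not\equiv0$,
$q=-\alpha\ne0$ and $R=R_{Q-\alpha}(\rho)=qF>0$. By \eqref{iso},
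$|Xu|^2=N^qK$, so the Cauchy--Schwarz inequality gives $|XF|^2\le RW$. Hence,
if $(r-1)q\le0$,
\[
\frac{\cL_{p,r}R}{q|q|^{p-2}R^{r-1}}
=\cL_pF+(r-1)q\,\frac{|XF|^p}{R}
\ge\bigl(c+(r-1)q\bigr)|XF|^{p-2}W.
\]
The constant on the right is $Q+p-4+rq>0$ for $q\ge2$, and $Q-p+(p+r-2)q$ for
$q\le2$. Therefore
\begin{align*}
\cL_{p,r}R\le0&\quad\text{if } 2<p<Q,\ \ r\ge1,\ \ 0<\alpha\le\tfrac{Q-p}{p+r-2},\\
\cL_{p,r}R\ge0&\quad\text{if } Q<p<\infty,\ \ 0<r\le1,\ \ -\alpha\ge\tfrac{p-Q}{p+r-2}.
\end{align*}
These are the thresholds of \cite{T}, with $Q$ in place of $n$.

\end{document}
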